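# Near-optimal and exact step-size thresholds for the golden ratio algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The golden ratio algorithm (GRAAL) for monotone variational inequalities is known to converge for every averaging parameter $c\in(1,3)$ if the step size is small enough. We enlarge the step-size range for every such $c$, under the same hypotheses and in any real Hilbert space. The new bound is always more than $3/4$ of the largest possible one, and at least $0.91$ of it when $c\le1+\sqrt2$. We also prove that the exact threshold is $\lambda L=c\sqrt{(3-c)/(c+1)}$ in three settings: unconstrained problems, affine operators with an arbitrary convex term, and, for $c$ near $3$, arbitrary everywhere-defined operators with an arbitrary convex term.

## 1. Introduction

Let $\mathcal H$ be a real Hilbert space and $g:\mathcal H\to(-\infty,\infty]$ proper, convex and lower semicontinuous. Let $F:\operatorname{dom}g\to\mathcal H$ be monotone and $L$-Lipschitz. We assume throughout that there is a *solution*, that is, a point $x^*\in\operatorname{dom}g$ with
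$$\langle F(x^*),x-x^*\rangle+g(x)-g(x^*)\ge0\qquad\text{for all }x .$$
Given $c>1$, $\lambda>0$ and $y_{-1}=x_0\in\operatorname{dom}g$, GRAAL iterates
$$y_k=\tfrac{c-1}{c}x_k+\tfrac1c y_{k-1},\qquad x_{k+1}=\operatorname{prox}_{\lambda g}\bigl(y_k-\lambda F(x_k)\bigr).$$

### Known results

Malitsky [2] proved convergence for $c=\varphi=(1+\sqrt5)/2$ and $\lambda L\le\varphi/2$. For $c=2$, convergence for $\lambda L<1$ was proved by Alacaoglu, Böhm and Malitsky [3] when $g$ is an indicator function, and by Chang, Li and Yang [4] for general $g$.

Soe, Tam and Vetrivel [1] showed that no step size works for all problems when $c\ge3$. Their main theorem [1, Theorem 2.3] gives convergence in finite dimensions for $1<c<3$ and $\lambda L<\mu(c)$, where
$$\mu(c)=\frac{c(2c+2-c^2)}{2(c+1)}\quad(c\le1+\sqrt2),\qquad \mu(c)=\frac{c(3-c)}{2(c-1)^2}\quad(c\ge1+\sqrt2).$$

In the other direction, a planar rotation with $g\equiv0$ shows that one needs
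$$\lambda L<\ell_*(c):=c\sqrt{\frac{3-c}{c+1}} .$$
This is [5, Example 2.1] after a change of parameters; see also [1, Example 2.5] and Section 7. Shehu [6] proves that this bound is sufficient for the equivalent reflected gradient method when $c=2$, $g\equiv0$ and $F$ is affine.

### New results

Put $\Psi_\zeta(x)=\langle F(\zeta),x-\zeta\rangle+g(x)-g(\zeta)$. We say that **(C)** holds if $(x_k)$ and $(y_k)$ converge weakly to the same solution and, for every solution $x^*$, every $\zeta\in\operatorname{dom}g$ and every $n\ge1$,
$$\sum_{k\ge1}\operatorname{dist}\bigl(0,F(x_k)+\partial g(x_k)\bigr)^2\le\frac{C\|x_0-x^*\|^2}{\lambda^2},\qquad
\Psi_\zeta\Bigl(\frac1n\sum_{k=1}^nx_k\Bigr)\le C\,\frac{\|x_0-\zeta\|^2+\|x_0-x^*\|^2}{\lambda n},$$
where $C$ depends only on $c$ and $\lambda L$.

**Theorem 1.** *Let $1<c<3$. Then (C) holds whenever $0<\lambda L<\nu(c)$, where*
$$\nu(c)=\ell_*(c)\cdot\begin{cases}\dfrac{2\sqrt c}{c+1},&1<c\le1+\sqrt2,\\[3mm] \dfrac{4c\sqrt{c-2}}{(c-1)^2(c+1)},&1+\sqrt2\le c<3.\end{cases}$$
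*For every $c\in(1,3)$ we have $\nu(c)>\frac43\mu(c)$ and $\nu(c)>\frac34\ell_*(c)$.*

| $c$ | $1.5$ | $\varphi$ | $2$ | $2.5$ | $2.9$ |
|---|---|---|---|---|---|
| best bound in [1–4] | 0.825 | 0.809 | 1 | 0.278 | 0.040 |
| $\nu(c)$ | 1.138 | 1.142 | 1.089 | 0.848 | 0.363 |
| upper limit $\ell_*(c)$ | 1.162 | 1.176 | 1.155 | 0.945 | 0.464 |

In particular, as $c\uparrow3$ the admissible step size has order $\sqrt{3-c}$, whereas $\mu(c)$ has order $3-c$.

**Theorem 2.** *There is $c_0<3$ such that (C) holds for all $0<\lambda L<\ell_*(c)$ in each of the following cases:*

- *(a) $1<c<3$ and $g\equiv0$;*
- *(b) $c_0<c<3$, $g$ is arbitrary, and $F$ is monotone and $L$-Lipschitz on all of $\mathcal H$;*
- *(c) $1<c<3$, $g$ is arbitrary, and $F$ is affine, monotone and $L$-Lipschitz on $\mathcal H$.*

*In each case the threshold is exact: convergence can fail for every $\lambda L\ge\ell_*(c)$.*

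Case (c) includes matrix games, bilinear saddle-point problems, monotone linear complementarity problems and the LASSO. In case (a) with $c=2$, GRAAL is Popov's method, and we claim no priority for that special case.

We do not compute $c_0$. Outside cases (a)–(c), we locate the threshold only in the interval $[\nu(c),\ell_*(c)]$.

**Method.** Both theorems follow from one inequality on the unit circle, Proposition 3. It combines the multipliers of Zames and Falb [7] with a homotopy argument in the style of Megretski and Rantzer [8]. Such tools were applied to first-order methods in [9, 10]. Case (b) also needs a three-point inequality obtained by evaluating $F$ at an auxiliary point. That two-point inequalities do not characterise monotone Lipschitz maps was shown in [11]; strengthening them through auxiliary points is the idea of [12].

## 2. A convergence criterion

Write
$$\ell=\lambda L,\quad a=\frac1c,\quad\delta=1-a,\quad h=c-1,\quad s_0=3-c=2-h,\quad\kappa=\frac{c+1}{ch^2}.$$
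For $z=e^{i\omega}$ put
$$s=|1-z|^2\in[0,4],\qquad D=|z-a|^2=\frac{h^2+cs}{c^2},\qquad H=\frac{z-1}{z-a}.$$
Then $DH=1+a-az-\bar z$ and $|H|^2=s/D$. Using $h^2+cs_0=c+1$, one finds
$$zH=\frac{\frac12as(s_0-s)+i(\delta+as)\sin\omega}{D},\qquad \ell_*^2-|H|^2=\frac{a(s_0-s)}{\kappa D}.\tag{1}$$

A *certificate* consists of a number $m>0$, a Laurent polynomial $J(z)$ with real coefficients, and real polynomials $p(s)$ and $q(s)$. Associate with it
$$M=m\bar z+sJ,\qquad Q=m+sq,\qquad K=J-q\bar z,\qquad N=ma(s_0-s)+2D\operatorname{Re}(\bar JH).$$
Thus $M=Q\bar z+sK$ and $sN=2D\operatorname{Re}(\bar MH)$, and $N$ is a polynomial in $s$.

The certificate is *admissible* if one of (G1), (G2) and one of (F1)–(F3) hold.

- **(G1)** All coefficients of $M$ other than the constant term are $\le0$.
- **(G2)** $g\equiv0$.
- **(F1)** $p$ is a positive constant, and $sq$ is a nonnegative combination of the functions $|1-z^j|^2$, $j\ge1$.
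- **(F2)** $F$ is as in Theorem 2(c), and $p,Q>0$ on $[0,4]$.
- **(F3)** $F$ is as in Theorem 2(b), $p=p_0+p_1s$ and $q=q_0(8-s)$, with $p_0>0$, $p_1\ge0$ and $q_0\ge\ell p_1$.

**Proposition 3.** *Suppose an admissible certificate satisfies*
$$D\bigl(|K|^2+\ell^2p^2\bigr)<pN\qquad\text{for all }|z|=1.\tag{2}$$
*Then (C) holds, with a constant depending only on $c$, $\ell$ and the certificate.*

All our certificates will depend only on $c$ and $\ell$. We will often use that (2) survives small uniform perturbations of $J$, $p$ and $q$.

Condition (F3) comes from the following lemma.

**Lemma 4.** *Let $A:\mathcal H\to\mathcal H$ be monotone and $\ell$-Lipschitz. For any points $x_{-1},x_0,x_1$, put $u_i=Ax_i$ and $\Gamma_{i,j}=\langle u_i-u_j,x_i-x_j\rangle$. Then*
$$\ell^2\|x_1-2x_0+x_{-1}\|^2-\|u_1-2u_0+u_{-1}\|^2+4\ell(\Gamma_{0,1}+\Gamma_{0,-1})+2\ell\Gamma_{1,-1}\ge0.\tag{3}$$

*Proof.* By translation assume $x_0=u_0=0$. Put $X=(x_1+x_{-1})/2$, $U=(u_1+u_{-1})/2$, $\varepsilon=\Gamma_{1,-1}/4$ and $Y=(X+U/\ell)/2$. Averaging the monotonicity inequalities between $Y$ and $x_{\pm1}$ gives
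$$\langle U-AY,X-Y\rangle+\varepsilon\ge0.$$
Moreover,
$$\langle AY,Y-X\rangle\le\tfrac\ell2\bigl(\|Y\|^2+\|Y-X\|^2\bigr)=\tfrac\ell4\|X\|^2+\tfrac1{4\ell}\|U\|^2.$$
Hence $\|U\|^2\le\ell^2\|X\|^2+2\ell\langle U,X\rangle+4\ell\varepsilon$. Multiply by $4$ and use $\langle U,X\rangle+\varepsilon=(\Gamma_{0,1}+\Gamma_{0,-1})/2$. ∎

We also use the Fejér–Riesz theorem [13]: a matrix Laurent polynomial that is positive semidefinite on the unit circle equals $B^*B$ there, for some matrix polynomial $B$. In the scalar case with real coefficients, $B$ can be chosen with real coefficients.

### Proof of Proposition 3

**Step 0: normalisation.** Fix a solution and translate it to $0$. Put
$$A=\lambda(F-F(0)),\qquad f=\lambda\bigl(g-g(0)+\langle F(0),\cdot\rangle\bigr).$$
Then $A0=0$ and $f\ge0=f(0)$. For $\theta\in[0,1]$ define, on $\operatorname{dom}f\times\mathcal H$ with the maximum norm,
$$T_\theta(x,y)=\bigl(\operatorname{prox}_f(\delta x+ay-\theta Ax),\ \delta x+ay\bigr).$$
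Write its orbits as $\xi_k=(x_k,y_{k-1})$, with arbitrary $\xi_0$. GRAAL is an orbit of $T_1$. Each $T_\theta$ fixes $0$ and is $(1+\ell)$-Lipschitz, and
$$\|T_\theta\xi-T_{\theta'}\xi\|\le\ell|\theta-\theta'|\,\|\xi\|.$$

Let $z$ act on sequences as the forward shift and $\bar z$ as its inverse, and let $\Delta=1-\bar z$. Along an orbit put $w_k=-\theta Ax_{k-1}$ and $f_k=f(x_k)$. We have
$$x=\delta^{-1}(1-a\bar z)y,\qquad\text{and we set}\qquad d=\delta^{-1}\Delta y,\quad u=-zw,\quad v=w-d.\tag{4}$$
Then $d_k=x_k-y_{k-1}$, $\Delta x=(1-a\bar z)d$, $u_k=\theta Ax_k$, and $v_k\in\partial f(x_k)$ for $k\ge1$. In particular $\langle v_k,x_k\rangle\ge f_k\ge0$.

**Step 1: an energy identity.** Temporarily regard $y$, $w$ and $(f_k)$ as arbitrary sequences, and define $x,d,u,v$ by (4). A *form* is a fixed finite real linear combination of the numbers $f_{k+i}$ and of inner products among the vectors $y_{k+i},w_{k+j}$. Two forms are equivalent, written $\simeq$, if their difference is identically $V_k-V_{k+1}$ for some form $V$. Every form is equivalent to its shifts. So, up to $\simeq$, a real Laurent polynomial $B(z)$ can be moved across an inner product, where it becomes $B(\bar z)$.

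Consider the form
$$\Sigma=\ell^2\langle\Delta x,p\Delta x\rangle-\langle\Delta u,p\Delta u\rangle+2\langle u,Qx\rangle+2\langle v,Mx\rangle .$$
We claim that
$$\Sigma\simeq2m\langle v,x\rangle+\varepsilon_1\langle u,x\rangle+P,\tag{5}$$
where $\varepsilon_1>0$ and the form $P$ is nonnegative along every orbit of every $T_\theta$. The terms of $P$ are as follows.

* Since $M(1)=m$, we can write $M=m+\sum_{j\ne0}m_j(1-z^j)$. This contributes the terms $2m_j\bigl(\langle v_k,x_k-x_{k+j}\rangle-f_k+f_{k+j}\bigr)$. They are nonnegative under (G1) and vanish along orbits under (G2).
* Under (F1), the other terms are nonnegative multiples of $\ell^2\|\Delta x\|^2-\|\Delta u\|^2$ and $\langle u_k-u_{k+j},x_k-x_{k+j}\rangle$.
* Under (F2), factor $p=|B_1|^2$ and $2Q-\varepsilon_1=|B_2|^2$, with $\varepsilon_1$ small. The other terms are $\ell^2\|B_1\Delta x\|^2-\|B_1\Delta u\|^2$ and $\langle B_2u,B_2x\rangle$. They are nonnegative because $A$ is linear.
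* Under (F3), note that $s(8-s)=4|1-z|^2+|1-z^2|^2$. The left side of (3), centred at $k$, is therefore equivalent to
$$\ell^2\langle\Delta x,s\Delta x\rangle-\langle\Delta u,s\Delta u\rangle+2\ell\langle u,s(8-s)x\rangle.$$
After subtracting $p_1$ times this form, we are in case (F1).

This proves (5). On the other hand,
$$2\langle u,Qx\rangle+2\langle w,Mx\rangle\simeq2\langle\Delta w,K\Delta x\rangle,\qquad 2\langle d,Mx\rangle\simeq\delta^{-2}\langle y,sNy\rangle\simeq\langle d,Nd\rangle .$$
Hence $-\Sigma\simeq\langle(d,\Delta w),\Pi\,(d,\Delta w)\rangle$, where
$$\Pi=\begin{pmatrix}N-\ell^2pD&-\bar K(1-az)\\-K(1-a\bar z)&p\end{pmatrix}.$$
By (2) and $p>0$, the matrix $\Pi$ is positive definite on the circle. Factor $\Pi-\varepsilon_2I$ for a small $\varepsilon_2>0$, and split the coefficients of the factor into real and imaginary parts. This gives
$$-\Sigma\simeq\varepsilon_2(\|d\|^2+\|\Delta w\|^2)+S,$$
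where $S$ is a sum of squared norms of linear combinations of shifts of $d$ and $\Delta w$. Adding (5), we obtain a form $V$, independent of $\theta$ and of the problem, such that identically
$$V_k-V_{k+1}=2m\langle v_k,x_k\rangle+\varepsilon_1\langle u_k,x_k\rangle+\varepsilon_2(\|d_k\|^2+\|\Delta w_k\|^2)+P_k+S_k.\tag{6}$$

**Step 2: the leading term of $V$.** Express all shifts of $y$ and $w$ through $y_k$, $w_k$ and increments. This gives
$$V_k=\alpha_1\|y_k\|^2+\alpha_2\|w_k\|^2+V'_k,$$
where $V'_k$ is a linear combination of the $f_{k+i}$, of $\langle u_k,x_k\rangle$, and of inner products having a factor $d_{k+i}$ or $\Delta w_{k+i}$. Here we used that $\langle w_k,y_k\rangle+\langle u_k,x_k\rangle$ is of the last type.

We test (6) on two scalar sequences with $f_k\equiv0$. For both, $P_k$ and $S_k$ are bounded and $V'_k$ is affine in $k$.

* For $y\equiv0$ and $w_k=k$, the right side of (6) is bounded. So $\alpha_2=0$.
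* For $w\equiv0$ and $y_k=k$, the right side is $-2mk/\delta+O(1)$. So $\alpha_1=m/\delta>0$.

Now return to orbits. All constants below are uniform in $\theta$ and $\xi_0$. Put
$$W_k=\|d_k\|^2+\|\Delta w_k\|^2+\langle u_k,x_k\rangle+f_k,\qquad \widetilde W_k=\sum_{|i|\le n_0}W_{k+i},$$
where $n_0\ge2$ exceeds all shifts occurring above. All four terms of $W_k$ are nonnegative. For $k\ge n_0+2$, identity (6) and the bound $\|w_k\|\le\ell\|x_{k-1}\|$ give
$$V_k-V_{k+1}\ge\varepsilon W_k,\qquad |V'_k|\le C\bigl(\widetilde W_k+\|y_k\|\widetilde W_k^{1/2}\bigr),\tag{7}$$
with $\varepsilon>0$. Also $\|\xi_{k-n_0}\|^2\le C(\|y_k\|^2+\widetilde W_k)$. Since $\alpha_1>0$, it follows that $\|\xi_{k-n_0}\|^2\le C_1V_k+C\widetilde W_k$.

Put $n=2n_0+1$. Since $V_k$ is nonincreasing, we obtain for $k\ge n$
$$\|\xi_k\|^2\le C_1V_k+C_2(V_k-V_{k+n}),\qquad |V_k|\le C_3\|\xi_{k-n}\|^2,\tag{8}$$
with $C_1,C_2,C_3>0$. The second inequality uses the Lipschitz bound on $T_\theta$ and $0\le f_j\le\langle v_j,x_j\rangle$.

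**Step 3: boundedness.** We show that there are constants $B$ and $\rho>1$ such that every orbit of every $T_\theta$ is of one of two types:
$$\text{(i)}\quad\sup_k\|\xi_k\|\le B\|\xi_0\|,\qquad\qquad\text{(ii)}\quad\limsup_k\|\xi_k\|^{1/k}\ge\rho .$$
If $V_k\ge0$ for all $k\ge n$, then (8) gives (i). If $V_k<0$ for some $k\ge n$, then (8) gives $-V_{k+n}\ge(1+C_1/C_2)(-V_k)$. Iterating and using the second part of (8) gives (ii), with $\rho^{2n}=1+C_1/C_2$.

Choose $j$ with $\rho^j>B+1$. By Step 0, there is $C_4$ with
$$\|T_\theta^j\xi-T^j_{\theta'}\xi\|\le C_4|\theta-\theta'|\,\|\xi\|.$$
Suppose all orbits of $T_\theta$ have type (i), and let $|\theta-\theta'|\le1/C_4$. Then $\|T^j_{\theta'}\xi\|\le(B+1)\|\xi\|$ for every $\xi$, which excludes type (ii) for $T_{\theta'}$. The orbits of $T_0$ are bounded, since $\|T_0\xi\|\le\|\xi\|$. After finitely many steps in $\theta$, all orbits of $T_1$ have type (i).

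**Step 4: conclusion.** For GRAAL, (7) and (8) now show that $V_k$ converges, that $W_k\to0$, and that
$$\sum_k\|d_k\|^2\le C\|x_0-x^*\|^2.$$
Thus $V'_k\to0$, and $\|y_k-x^*\|$ converges. This holds for every solution $x^*$.

In the original coordinates,
$$-d_k/\lambda+F(x_k)-F(x_{k-1})\in F(x_k)+\partial g(x_k).$$
Since $x_k-x_{k-1}=d_k-ad_{k-1}$, the residual estimate in (C) follows.

By monotonicity, it also follows that $\limsup_k\Psi_\zeta(x_k)\le0$ for all $\zeta\in\operatorname{dom}g$. So every weak cluster point $\tilde x$ lies in $\operatorname{dom}g$ and satisfies $\Psi_\zeta(\tilde x)\le0$ for all such $\zeta$. Taking $\zeta=\tilde x+t(x-\tilde x)$ with $x\in\operatorname{dom}g$ and $t\downarrow0$ shows that $\tilde x$ is a solution. As $x_k-y_k=ad_k\to0$, Opial's lemma gives weak convergence of both sequences to one solution.

Finally, as in [2], add the proximal inequality for $x_{k+1}$ tested at $\zeta$ to the one for $x_k$ tested at $x_{k+1}$. With monotonicity this gives
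$$\lambda\Psi_\zeta(x_k)\le\langle d_{k+1},\zeta-x_{k+1}\rangle+\bigl(\|d_k\|+\ell\|x_k-x_{k-1}\|\bigr)\|x_{k+1}-x_k\|.$$
The first term on the right is at most $(\|y_k-\zeta\|^2-\|y_{k+1}-\zeta\|^2)/(2\delta)$. Summation and convexity of $\Psi_\zeta$ give the ergodic estimate. ∎

## 3. Proof of Theorem 1

Take
$$m=\min\{1,h^2/2\},\qquad J=1,\qquad p=\frac{h^2(c+1)^3}{16c^2(h^2-m)},\qquad q=\frac{\tau}{\tau+s},\quad\text{where }\tau=\frac{h^2}{2c}.$$
Then $M=2-z-(1-m)\bar z$ satisfies (G1).

Choose $b\in(0,1)$ with $(1-b)^2=\tau b$. Then $q=\frac{1-b}{1+b}\sum_{j\in\mathbb Z}b^{|j|}z^j$, and so
$$sq=\tau(1-q)=\tau\,\frac{1-b}{1+b}\sum_{j\ge1}b^j|1-z^j|^2 .$$
Since $|1-z^j|^2/s\le j^2$, truncating this series gives polynomials that satisfy (F1) and converge uniformly to $q$. It therefore suffices to verify (2) for $q$ itself.

We have
$$|K|^2=(1-q)^2+qs=\frac{s\,[\tau^2+(\tau+1)s]}{(\tau+s)^2}.$$
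The numbers $\tau^2+(\tau+1)s$ and $2\tau+s$ have sum $(\tau+2)(\tau+s)$, and $\tau+2=(c+1)^2/(2c)$. The arithmetic–geometric mean inequality gives
$$|K|^2\le\frac{(\tau+2)^2s}{4(2\tau+s)}=\frac{(c+1)^4\,s}{16c\,(h^2+cs)}.$$
Next, $N=ma(s_0-s)+(1+a)s$, so
$$\frac ND=\frac{cms_0}{h^2}+\frac{c(c+1)(h^2-m)}{h^2}\cdot\frac{s}{h^2+cs}.$$
By the choice of $p$, we get $pN/D-|K|^2\ge p\,cms_0/h^2$. Thus (2) holds whenever
$$\ell^2<\frac{cms_0}{h^2p}=\ell_*^2\cdot\frac{16c\,m(h^2-m)}{h^4(c+1)^2}=\nu(c)^2 .$$
Proposition 3 gives (C).

It remains to check the comparisons. For $c\le1+\sqrt2$, the ratio $\nu/\ell_*=2\sqrt c/(c+1)$ is decreasing. For larger $c$, the ratio equals
$$\frac{2\sqrt c}{c+1}\cdot\frac{2\sqrt{h^2-1}}{h^2},$$
and both factors are decreasing. The limit at $c=3$ is $3/4$, so $\nu>\frac34\ell_*$.

For $c\le1+\sqrt2$, the identity $16c-(c+1)^3(3-c)=(c-1)^3(c+3)$ gives $\nu>c(3-c)/2$. Also $c(3-c)/2\ge\frac43\mu$, because $2c+2-c^2\le3$. For $c\ge1+\sqrt2$ we have $\nu>\frac34\ell_*\ge\frac38c(3-c)\ge\frac32\mu$. ∎

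## 4. Proof of Theorem 2(a) and (b)

Since $N=aQ(s_0-s)+2D\operatorname{Re}(\bar KH)$, formula (1) gives
$$\Phi:=pN-D\bigl(|K|^2+\ell_*^2p^2\bigr)=\frac a\kappa\,p\,(s_0-s)(\kappa Q-p)-D|K-pH|^2.\tag{9}$$
If $p>0$ and $\Phi\ge0$ on the circle, then (2) holds for every $\ell<\ell_*$.

**(a)** Take $m=1$, $q=0$, $p=\kappa$ and $J=\kappa H$. Then $\Phi\equiv0$. Given $\ell<\ell_*$, replace $J$ by a sufficiently long partial sum of its Laurent series. The resulting certificate satisfies (G2), (F1) and (2).

**(b)** For $n\ge1$ define
$$J_n=\sum_{j=0}^{n-1}(n-j)\bar z^j,\qquad\text{so that}\qquad sJ_n=n(1-z)+1-\bar z^n.\tag{10}$$
Take $m=1$ and $J=1+tJ_5$. By (10), condition (G1) holds for $t\ge0$.

The functions $U_t=\operatorname{Re}(zJ)$ and $W_t=\operatorname{Im}(zJ)/\sin\omega$ are polynomials in $s$ and are affine in $t$. At $s=0$ they equal $1+15t$ and $1-5t$, respectively. Put
$$\hat q=U_t(s_0),\qquad\hat p=\tfrac{1+a}2W_t(s_0),$$
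and determine $t$ from the linear equation
$$\hat p=\kappa(1+s_0\hat q).$$
At $c=3$ this equation reads $\frac23(1-5t)=\frac13$. For $c$ near $3$ it therefore has a unique solution, continuous in $c$, and
$$(t,\hat p,\hat q)\to\bigl(\tfrac1{10},\tfrac13,\tfrac52\bigr)\qquad\text{as }c\uparrow3.$$
With a constant $p_1\ge0$ to be fixed, set
$$p=\hat p+p_1(s-s_0),\qquad q=\hat q\,\frac{8-s}{8-s_0}.$$

Let $c<3$, and let $z_0=e^{i\omega_0}$, $0<\omega_0<\pi$, be the point where $s=s_0$. Then $\sin\omega_0=(1+a)\ell_*/2$, and $z_0H(z_0)=i\ell_*$ by (1). Our choices therefore give $K=pH$ and $\kappa Q=p$ at $z_0$. By (9), $\Phi$ vanishes to second order at $\omega_0$. Since $ds/d\omega\ne0$ there, the polynomial $\Phi(s)$ is divisible by $(s-s_0)^2$.

The polynomial $\Phi$ has bounded degree, and its coefficients are continuous in $c$ up to $c=3$. At $c=3$ it equals $(\frac13+p_1s)N-D|K|^2$. Hence, uniformly on $[0,4]$,
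$$\frac{\Phi}{(s-s_0)^2}\longrightarrow\Phi_0+p_1\frac Ns\qquad(c\uparrow3),$$
where $\Phi_0$ is a polynomial independent of $p_1$, and $N$ is evaluated at $c=3$, $t=\frac1{10}$.

For these values $3N=-s+2\operatorname{Re}\bigl(\bar J(4-z-3\bar z)\bigr)$. Expanding gives
$$3N=s\Bigl(3-\tfrac85\cos\omega-\tfrac35\cos2\omega+\tfrac15\cos4\omega\Bigr)\ge\tfrac35s.$$
So we can fix $p_1$ large enough that the limit is positive on $[0,4]$. Then $\Phi\ge0$ for all $c$ close to $3$.

As $c\uparrow3$ we also have $p_0=\hat p-p_1s_0\to\frac13$, $q_0\to\frac5{16}$ and $\ell_*\to0$. Thus, once $c$ is close enough to $3$, condition (F3) holds for every $\ell<\ell_*$. Proposition 3 applies. ∎

## 5. Proof of Theorem 2(c)

Fix $0<\ell<\ell_*$. For a function $M$ on the circle put
$$\gamma(M)=\operatorname{Re}(\bar MH)-\ell\operatorname{dist}\bigl(zM,[0,\infty)\bigr).$$
At each $z$, this quantity is positively homogeneous and superadditive in $M$.

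**Lemma 5.** *Let $M=m\bar z+sJ$, where $m>0$ and $J$ is a uniform limit of real Laurent polynomials that satisfy (G1) with this $m$. Suppose $\gamma(M)>0$ for $0<\omega\le\pi$. Then, for $F$ as in Theorem 2(c), some certificate satisfies (G1), (F2) and (2).*

*Proof.* The function $q=\max\{\operatorname{Re}(zJ),-m/s\}$ is continuous in $s\in[0,4]$. For this $q$ we have $Q\ge0$, $K(1)=0$ and $s|K|=\operatorname{dist}(zM,[0,\infty))$. Since $N=mas_0>0$ at $z=1$, we get $2\ell D|K|<N$ on the whole circle. So (2) holds with $p=N/(2\ell^2D)>0$.

Now approximate $J$ as in the hypothesis, approximate $p$ by a polynomial, and replace $q$ by a slightly larger polynomial. ∎

We next construct a function with $\gamma>0$. Put $E=1+h-h^2$ and $h_1=(\sqrt{13}-1)/2\approx1.303$, and define
$$(\alpha,\beta)=\begin{cases}(2,h),&0<h\le1,\\(2,1),&1<h\le h_1,\\(2-hE,\ E),&h_1<h<2,\end{cases}\qquad m=(1-E)\alpha+(2-hE)\beta .$$
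In the three ranges, $m$ equals $h^2(1-h+h^2)$, $\;2-3h+h^2+h^3$ and $\alpha$, respectively. The identities
$$1-hE=(h-1)^2(h+1),\qquad (h+2)E-2=h(3-h-h^2),\qquad 2+(4-h)E=s_0(3+3h-h^2)$$
show that
$$0<m\le\alpha,\qquad-\alpha/4<\beta,\qquad2|\beta|\le\alpha\min\{1,h\},\qquad\beta E\ge0.\tag{11}$$

**Lemma 6.** *The function $R=m\bar z+s(\alpha+\beta z)$ satisfies $\gamma(R)>0$ for $0<\omega\le\pi$.*

We prove this in Section 6. Assuming it, we finish the proof of Theorem 2(c).

**The case $\beta\ge0$.** We have
$$R=(2\alpha-\beta)-(\alpha-m)\bar z-(\alpha-2\beta)z-\beta z^2.$$
By (11), this satisfies (G1). Lemma 5 and Proposition 3 give (C).

**The case $\beta<0$.** Here $m=\alpha$. Put $\eta=-\beta/\alpha\in(0,\frac14)$. After dividing $R$ by $\alpha$,
$$R=1+(1-z)+\eta(1-z)^2=\bigl(1+\theta_1(1-z)\bigr)\bigl(1+\theta_2(1-z)\bigr),$$
where $\theta_1>\theta_2>0$, $\theta_1+\theta_2=1$ and $\theta_1\theta_2=\eta$. With $t_i=\theta_i/(1+\theta_i)$, partial fractions and two summations by parts give
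$$\frac1{\bar R}=\sum_{j\ge0}\frac{t_1^{j+1}-t_2^{j+1}}{\theta_1-\theta_2}\,\bar z^j=\sum_{n\ge1}b_nJ_n,\qquad b_n=\frac{t_1^n(1-t_1)^2-t_2^n(1-t_2)^2}{\theta_1-\theta_2}.$$
Both series converge uniformly. We have $b_1>0$, because
$$\theta_1(1+\theta_2)^3-\theta_2(1+\theta_1)^3=(\theta_1-\theta_2)(1-4\eta)>0.$$
Since $t_1>t_2$, all $b_n$ are positive.

For $\varepsilon>0$ consider
$$M=\frac{s}{|R|^2}R+\varepsilon(2-z)=\varepsilon\bar z+s\Bigl(\varepsilon+\frac1{\bar R}\Bigr).$$
By (10), it has the form required in Lemma 5. Moreover,
$$\gamma(M)\ge\frac{s}{|R|^2}\gamma(R)+\varepsilon\gamma(2-z).$$
Near $\omega=0$ we have $\gamma(2-z)=as_0s/(2\delta^2)+O(|\omega|^3)$, which is positive on some interval $(0,\omega_1]$. On $[\omega_1,\pi]$, the first term has a positive minimum by Lemma 6. So $\gamma(M)>0$ on $(0,\pi]$ for small $\varepsilon$. Lemma 5 and Proposition 3 give (C). ∎

## 6. Proof of Lemma 6

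Put $W=\alpha+\beta(2-s)$. For $0<\omega<\pi$ we have $W>0$ by (11), and so $\operatorname{Im}(zR)=sW\sin\omega>0$. At $\omega=\pi$ we have $zR=m-4(\alpha-\beta)<0$. Thus $\operatorname{dist}(zR,[0,\infty))>0$ on $(0,\pi]$. By continuity, it suffices to prove the non-strict inequality, with $\ell_*$ in place of $\ell$, for $0<\omega<\pi$.

Write $zH=X+iY$, so that $Y>0$, and put $r=|H|/\ell_*$. By (1),
$$2X=\kappa s\ell_*^2(1-r^2),\qquad r^2-1=\frac{h^2(s-s_0)}{s_0(h^2+cs)}\le\frac{h^2}{4-h^2}.\tag{12}$$
The number $zR$ is a positive multiple of $zH+\rho$, where $\rho=\operatorname{Im}(\bar RH)/\operatorname{Im}(zR)$. We must therefore show that
$$|H|^2+\rho X\ge\ell_*\operatorname{dist}\bigl(zH+\rho,[0,\infty)\bigr).\tag{13}$$

Direct expansion gives $cD\operatorname{Im}(\bar RH)=Z\sin\omega$, where
$$Z=m(h+s)+s\bigl(h\alpha+\beta(h-cs)\bigr).$$
The definition of $m$ gives the polynomial identity
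$$(h+2)Z-h^2(h^2+cs)W=(s-s_0)\bigl[h^2W-\beta E(h+2)(h+s)\bigr].$$
Consequently
$$\Lambda:=\kappa s\rho=1+G\,(r^2-1),\qquad\text{where}\quad G=\frac{s_0}{h^2}\Bigl(1-\frac{\beta E(h+2)(h+s)}{h^2W}\Bigr)\le\frac{s_0}{h^2}.\tag{14}$$
We will verify below that
$$2G(1+r^2)\le1+\kappa^2\ell_*^2s^2=1+\frac{4-h^2}{h^4}s^2.\tag{15}$$

**Case 1: $X+\rho\ge0$.** The distance in (13) is $Y$. By (12) and (14),
$$2\bigl(|H|^2+\rho X-\ell_*Y\bigr)=|zH-i\ell_*|^2-G\ell_*^2(1-r^2)^2 .$$
Also
$$|zH-i\ell_*|^2\,|zH+i\ell_*|^2=\ell_*^4(1-r^2)^2\bigl(1+\kappa^2\ell_*^2s^2\bigr),\qquad|zH+i\ell_*|^2\le2\ell_*^2(1+r^2).$$
So (15) implies (13).

**Case 2: $X+\rho<0$ and $\rho\ge0$.** Then $X<0$, so $r>1$, and (12) and (14) give $\Lambda\le2$. Hence
$$\rho^2\le-\rho X=\tfrac\Lambda2\bigl(|H|^2-\ell_*^2\bigr)\le|H|^2-\ell_*^2.$$
It follows that
$$2(|H|^2+\rho X)=|zH+\rho|^2+|H|^2-\rho^2\ge|zH+\rho|^2+\ell_*^2\ge2\ell_*|zH+\rho|.$$

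**Case 3: $\rho<0$.** The numbers $zH$, $zR$ and $z(\alpha+\beta z)$ lie in the upper half-plane. Their arguments increase in this order, because $\rho<0$ and $zR=m+sz(\alpha+\beta z)$ with $m>0$. By (11),
$$0<\arg H<\arg R<\arg(\alpha+\beta z)\le\arcsin(h/2).$$
Since $\operatorname{Re}H=\frac{1+a}2|H|^2$, we have $|H|=\frac{2}{1+a}\cos(\arg H)$. Therefore
$$\frac{\operatorname{Re}(\bar RH)}{|R|}=\frac{2\cos(\arg H)\cos(\arg R-\arg H)}{1+a}\ge\frac{2\cos(\arg R)}{1+a}\ge\frac{\sqrt{4-h^2}}{1+a}=\ell_* .$$
This implies (13).

### Verification of (15) for $h\le3/2$

Here $\beta,E\ge0$, so $G$ is at most its value $G_0$ at $s=0$. We claim that $G_0\le\bar G$, where $\bar G=2/7$ for $1<h\le7/5$ and $\bar G=1/4$ otherwise.

* For $h\le1$,
$$\frac14-G_0=\frac{(1-h)(4-h-2h^2)}{4h(h+1)}\ge0.$$
* For $h=1+t\in(1,h_1]$,
$$\frac27-G_0=\frac{1-11t+38t^2+29t^3+7t^4}{28h^3}>0,$$
since $11^2<4\cdot38$.
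* For $h>h_1$, we have $h+2-h(\alpha+2\beta)=s_0(1-hE)\ge0$. Thus
$$G_0\le\frac{s_0}{h^2}(1-E^2)=(2-h)^2\Bigl(h-\frac1h\Bigr).$$
Since $h-1/h\le\frac{25}{16}(h-\frac{24}{25})$, the right side is at most $\frac{25}{16}\cdot\frac4{27}\bigl(\frac{26}{25}\bigr)^3<\frac27$. For $h\ge7/5$ it is decreasing, and its value at $7/5$ is $216/875<1/4$.

This proves the claim. Now put
$$\sigma=\frac{s}{s_0},\qquad\chi=\frac{h^2}{h+2},\qquad T=\frac{(4-h^2)s_0^2}{h^4}.$$
Note that $\chi$ increases and $T$ decreases with $h$. By concavity,
$$r^2=\frac{\sigma}{\chi+(1-\chi)\sigma}\le1+\chi(\sigma-1).$$
So (15) holds if $1+T\sigma^2\ge2\bar G(2-\chi+\chi\sigma)$ for all $\sigma$. By the discriminant test, this is true if
$$\bar G^2\chi^2\le T\bigl(1-2\bar G(2-\chi)\bigr).$$

For $\bar G=1/4$, this condition says $\chi\le8T$. It holds because $\chi\le9/14$ and $T\ge7/81$.

For $\bar G=2/7$, it says $4\chi^2\le7T(4\chi-1)$. In that range $T\ge4/21$ and $\chi\in[\frac13,1]$, so it follows from $3\chi^2\le4\chi-1$.

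### Verification of (15) for $h\ge3/2$

Since $G\le s_0/h^2$, it suffices to show that
$$\frac{2(h+2)s}{h^2+(h+1)s}\le h^2+2h-4+\Bigl(\frac4{h^2}-1\Bigr)s^2\qquad(0\le s\le4).$$
The left side increases with $s$ and decreases with $h$.

For $h\ge1.7$, the left side is at most $8/(h+2)<2.2$, while the right side is at least $2.29$.

For $1.5\le h\le1.7$, the left side is at most
$$\frac{28s}{9+10s}\le0.847+0.63s,$$
where the last expression is the tangent line at $s=1.1$. The right side is at least $1.25+0.38s^2$. The difference $0.38s^2-0.63s+0.403$ has negative discriminant, so it is positive. ∎

## 7. Exactness of the threshold

For completeness we recall the rotation example of [1, 5]. Take $\mathcal H=\mathbb R^2=\mathbb C$, $g\equiv0$, $F(x)=iLx$ and $x_0\ne0$. This problem belongs to each class in Theorem 2, and its only solution is $0$.

Put $b_1=-1+i\ell$ and $b_0=-ia\ell$. For each root $r$ of $r^2+b_1r+b_0$, the iteration gives
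$$(cr-1)x_k+y_{k-1}=c\,r^{k+1}x_0 .$$
So convergence to $0$ requires both roots to lie in the open unit disc. By the Schur–Cohn test, this requires $|b_1-\bar b_1b_0|<1-|b_0|^2$. But
$$|b_1-\bar b_1b_0|^2-(1-|b_0|^2)^2=a^2(1-a^2)\,\ell^2\,(\ell^2-\ell_*^2).$$
Hence convergence fails whenever $\ell\ge\ell_*$. This completes the proof of Theorem 2. ∎

## References

1. S. Soe, M. K. Tam, V. Vetrivel, *GRAAL for variational inequalities revisited: sharp parameter range and adaptive step sizes*, arXiv:2610.34975 (2026).
2. Y. Malitsky, *Golden ratio algorithms for variational inequalities*, Math. Program. 184 (2020), 383–410.
3. A. Alacaoglu, A. Böhm, Y. Malitsky, *Beyond the golden ratio for variational inequality algorithms*, J. Mach. Learn. Res. 24 (2023); arXiv:2212.13955.
4. X. Chang, J. Li, J. Yang, *Averaged proximal reflected gradient method for monotone variational inequalities*, arXiv:2609.06409 (2026).
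5. H. Ou, A. Themelis, P. Latafat, *An adaptive linesearch-free method for monotone variational inequalities under local Lipschitz continuity*, arXiv:2609.15936 (2026).
6. Y. Shehu, *A parameter-free adaptive reflected gradient method for monotone variational inequalities*, arXiv:2609.18355 (2026).
7. G. Zames, P. L. Falb, *Stability conditions for systems with monotone and slope-restricted nonlinearities*, SIAM J. Control 6 (1968), 89–108.
8. A. Megretski, A. Rantzer, *System analysis via integral quadratic constraints*, IEEE Trans. Automat. Control 42 (1997), 819–830.
9. L. Lessard, B. Recht, A. Packard, *Analysis and design of optimization algorithms via integral quadratic constraints*, SIAM J. Optim. 26 (2016), 57–95.
10. I. Anagnostides, I. Panageas, *Frequency-domain representation of first-order methods: a simple and robust framework of analysis*, arXiv:2109.04603 (2021).
11. E. K. Ryu, A. B. Taylor, C. Bergeling, P. Giselsson, *Operator splitting performance estimation: tight contraction factors and optimal parameter selection*, SIAM J. Optim. 30 (2020); arXiv:1812.00146.
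12. A. Rubbens, J. M. Hendrickx, *A constructive approach to strengthen algebraic descriptions of function and operator classes*, preprint (2025).
13. M. A. Dritschel, J. Rovnyak, *The operator Fejér–Riesz theorem*, Oper. Theory Adv. Appl. 207 (2010), 223–254.
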